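# A Direct Proof of the Corecursion Theorem for Side-effecting Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Schröder showed that guarded systems of mutually corecursive equations between side-effecting processes have unique solutions, and that the solutions can be programmed using a basic loop construct. We give a short direct proof. After a local replacement in each branch, the right-hand sides of the equations already form the body of the required loop, and one calculation yields existence, uniqueness and definability together. The proof uses no normal form, no induction and no auxiliary corecursion principle. It extends to right-hand sides with nested binding, branching and choice. As a worked example, we obtain interleaving directly from its expansion law.

## 1 Introduction

Monads give a uniform account of side effects in sequential programs [9]. To describe concurrent programs, one must also record where a computation can be interrupted. This leads to *resumptions*: processes that perform one effectful step and then either return a value or continue as another process. Possibly infinite resumptions form a final coalgebra, so their native definition principle is coiteration. Many process definitions do not have this form. They involve several unknowns, run an effectful program to select a branch, and leave the recursion in some of the branches.

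Goncharov and Schröder [5] proved that such *guarded corecursive schemes* are uniquely solvable, with solutions expressible in their metalanguage $\mathsf{ME}_\nu$. The journal version [6] singles this out as the main result. The proof in [5] starts with one equation that has two branches. It then admits several non-recursive branches, several recursive branches (by induction), any order of branches (by permuting a coproduct), and arbitrary arguments in calls. Finally it pads the equations of a system to equal length, merges them into one, and transfers existence and uniqueness back.

Our aim is to show that none of these reductions is needed. The functor whose final coalgebra is the type of resumptions acts by postprocessing the result of a step, and postprocessing commutes with monadic prefixes and case distinctions. We can therefore keep the control structure of a scheme as it stands and change only its branches. The verification consists of one line for each of the two kinds of branch. Section 3 gives the construction and Section 4 an example. The proofs, which start from the definition of a model, are in the appendix.

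*Further related work.* We adjoin the final coalgebra to the state space and observe that coiteration is the identity on this summand. This device is not new. It is the standard derivation of primitive corecursion (apomorphisms) from coiteration [3, 13], dual to Meertens' treatment of paramorphisms [8]. It also occurs in solution theorems for infinite trees [1, 10] and in the two-branch case of [5]. More general corecursion formats are studied in [2], and iteration on resumptions in [7, 11, 12].

The shortest route to the theorem that we can extract from earlier work uses a lemma of Goncharov, Milius and Rauch [4, after Proposition 23], which builds on Uustalu [12]. In the notation below, it says that for $e:X\to T(X+Y)$ and $g:Y\to T(RB+B)$ there is a unique $h$ with $\mathsf{out}\circ h=[\eta\circ\mathsf{inl}\circ h,\,g]^\star\circ e$. That route has three translations, each with its own correctness argument:

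1. from the scheme to a pair $(e,g)$, which merges the equations, sorts the branches and stores their free variables in $Y$;
2. from $(e,g)$ to an instance of primitive corecursion;
3. from primitive corecursion to coiteration.

The composite must then be read back as a program. Our contribution is that the argument for the third step alone, applied to the unmodified scheme, proves the whole theorem and produces the program directly.

## 2 Monads, Resumptions and Their Metalanguage

We recall the setting of [5]. The types of $\mathsf{ME}_\nu$ are built from atomic types using $1$, $\times$, $+$, $T$ and $T_\nu$. A *model* interprets a signature of atomic types and function symbols in a distributive category with a strong monad $(T,\eta,(-)^\star,\tau)$. In particular,

$$\eta^\star=\mathrm{id},\qquad g^\star\circ\eta=g,\qquad g^\star\circ f^\star=(g^\star\circ f)^\star,\qquad Tf=(\eta\circ f)^\star .$$

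Each functor $T(-+B)$ is required to have a final coalgebra $\mathsf{out}:RB\to T(RB+B)$, and $RB$ interprets $T_\nu B$. The monad is also semi-additive, which provides a natural choice operation $+:TX\times TX\to TX$. Theorem 1 does not use this assumption.

A program $t:A$ in context $\Gamma$ denotes a morphism $\Gamma\to A$. We use the same symbols for syntax and denotations, and when reasoning in a model we allow any morphism as a function symbol. Application denotes composition, $\mathsf{ret}$ denotes $\eta$, and

$$
\begin{aligned}
\mathsf{do}\ z\leftarrow p;\ t\;&=\;t^\star\circ\tau\circ\langle\mathrm{id},p\rangle,\\
\mathsf{case}\ a\ \mathsf{of}\ (\mathsf{inj}_j\,x_j\mapsto t_j)_j\;&=\;[t_1,\dots,t_n]\circ\mathit{dist}\circ\langle\mathrm{id},a\rangle .
\end{aligned}
$$

Here $\mathit{dist}$ is the distributivity isomorphism, and $n$-ary sums are iterated binary ones. We write $\mathsf{cont}\,a$ for $\mathsf{ret}(\mathsf{inl}\,a)$ and $\mathsf{stop}\,b$ for $\mathsf{ret}(\mathsf{inr}\,b)$.

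Fix a type $B$ and put $F=T(-+B)$. If $h:X\to Y$ is given by a program, then so is $Fh$:

$$Fh(t)=\mathsf{do}\ v\leftarrow t;\ \mathsf{case}\ v\ \mathsf{of}\ \mathsf{inl}\,y\mapsto\mathsf{cont}\,h(y);\ \mathsf{inr}\,b\mapsto\mathsf{stop}\,b .$$

For every morphism $h$ we have

$$Fh(\mathsf{do}\ z\leftarrow p;\ t)=\mathsf{do}\ z\leftarrow p;\ Fh(t),\tag{1}$$

$$Fh\bigl(\mathsf{case}\ a\ \mathsf{of}\ (\mathsf{inj}_j\,x_j\mapsto t_j)_j\bigr)=\mathsf{case}\ a\ \mathsf{of}\ \bigl(\mathsf{inj}_j\,x_j\mapsto Fh(t_j)\bigr)_j,\tag{2}$$

$$Fh(\mathsf{cont}\,a)=\mathsf{cont}\,h(a).\tag{3}$$

Indeed, $Fh=(\eta\circ(h+\mathrm{id}))^\star$, so (1) and (3) are the third and second monad laws above. Equation (2) says that postcomposition distributes over copairing.

By finality, every $c:S\to FS$ determines a unique morphism $h=\mathsf{coit}(c):S\to RB$ with

$$\mathsf{out}\circ h=Fh\circ c.\tag{4}$$

The loop construct of $\mathsf{ME}_\nu$ is the syntax for this morphism: if $s$ is the only free variable of the program $c(s)$, then

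$$\mathsf{init}\ s:=a\ \mathsf{unfold}\ \{c(s)\}\;=\;\mathsf{coit}(c)\circ a.\tag{5}$$

The semantics in [5] also allows further free variables in the body. The appendix checks that it specializes to (5).

## 3 Solving Corecursive Schemes by a Loop

**Theorem and Definition 1 (Mutual corecursion [5]).** *Take fresh function symbols $f_i:A_i\to T_\nu B_i$ for $1\le i\le k$, called unknowns. A* guarded corecursive scheme *consists of one well-typed equation*

$$\mathsf{out}(f_i(x))=\mathsf{do}\ z\leftarrow p_i;\ \mathsf{case}\ z\ \mathsf{of}\ (\mathsf{inj}_j\,x_j\mapsto p^i_j)_{1\le j\le n_i}\tag{6}$$

*in context $x:A_i$ for each $i$, where $p_i$ contains no unknown and each branch $p^i_j$ is either*

- *a* call *$\mathsf{cont}\,f_m(x_j)$, for some $m$, or*
- *an* exit, *i.e. any program without unknowns (it may use $x$, $z$ and $x_j$).*

*In every model, such a scheme has exactly one solution $(f_1,\dots,f_k)$. The solution is given by programs of $\mathsf{ME}_\nu$ that are computable from the scheme and independent of the model.*

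The programs are as follows. A call to $f_m$ in the $i$-th equation is well-typed only if $B_m=B_i$. Equations with different result types therefore form independent schemes, and we may assume that all $B_i$ equal one type $B$. Let

$$S=T_\nu B+A_1+\dots+A_k,$$

with injections $\iota_0,\dots,\iota_k$. The state $\iota_0(r)$ stands for the existing process $r$, and $\iota_i(x)$ for the process $f_i(x)$ being defined. Let $c=[c_0,\dots,c_k]:S\to FS$ be the case distinction with components

$$
\begin{aligned}
c_0(r)&=F\iota_0(\mathsf{out}(r)),\\
c_i(x)&=\mathsf{do}\ z\leftarrow p_i;\ \mathsf{case}\ z\ \mathsf{of}\ (\mathsf{inj}_j\,x_j\mapsto q^i_j)_j\qquad(1\le i\le k),
\end{aligned}
$$

where

$$
q^i_j=\begin{cases}\mathsf{cont}\,\iota_m(x_j)&\text{if }p^i_j\text{ is the call }\mathsf{cont}\,f_m(x_j),\\[2pt] F\iota_0(p^i_j)&\text{if }p^i_j\text{ is an exit.}\end{cases}\tag{7}
$$

Then $c(s)$ is a program without unknowns whose only free variable is $s$. The solution is

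$$f_i(x)=\mathsf{init}\ s:=\iota_i(x)\ \mathsf{unfold}\ \{c(s)\}.\tag{8}$$

The proof consists in reading equation (4) on each summand of $S$. On summand $0$ it says that $h$ is the identity there. On summand $i\ge1$ it is then the $i$-th equation of the scheme.

**Remark 2.** Primitive corecursion for $F$ asserts that $\mathsf{out}\circ f=F[\mathrm{id},f]\circ g$ is uniquely solvable for each $g:A\to F(RB+A)$. Up to reassociating a sum, this equation is the scheme

$$\mathsf{out}(f(x))=\mathsf{do}\ z\leftarrow g(x);\ \mathsf{case}\ z\ \mathsf{of}\ \mathsf{inj}_1\,r\mapsto\mathsf{cont}\,r;\ \mathsf{inj}_2\,y\mapsto\mathsf{cont}\,f(y);\ \mathsf{inj}_3\,b\mapsto\mathsf{stop}\,b .$$

So every proof of Theorem 1 also establishes that principle. Ours makes the same two appeals to finality as the standard proof of this special case. The only further laws it uses are (1)–(3).

The construction does not depend on the particular shape of (6). Define *guarded terms* by the grammar

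$$t::=q\ \mid\ \mathsf{cont}\,f_m(a)\ \mid\ \mathsf{do}\ z\leftarrow p;\ t\ \mid\ \mathsf{case}\ a\ \mathsf{of}\ (\mathsf{inj}_j\,x_j\mapsto t_j)_j\ \mid\ t+t',$$

where $a$, $p$ and $q$ range over programs without unknowns.

**Proposition 3.** *The conclusion of Theorem 1 holds for every well-typed system $\mathsf{out}(f_i(x))=t_i$, $1\le i\le k$, in which each $t_i$ is a guarded term in context $x:A_i$.*

## 4 Worked Example: Interleaving

In [5], the expansion law for parallel composition is rewritten by means of auxiliary operators to fit the format (6). Proposition 3 allows us to use such a law directly. We abbreviate $\mathsf{do}\ z\leftarrow t;\ \mathsf{case}\ z\ \mathsf{of}\ \mathsf{inl}\,x\mapsto t_1;\ \mathsf{inr}\,y\mapsto t_2$ by $t\triangleright(x\mapsto t_1;\ y\mapsto t_2)$.

When the left process has returned $a$, it remains to run the right process $v$ and pair its result with $a$. This is the loop

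$$\ell(a,v)=\mathsf{init}\ w:=v\ \mathsf{unfold}\ \{\mathsf{out}(w)\triangleright(w'\mapsto\mathsf{cont}\,w';\ b\mapsto\mathsf{stop}\langle a,b\rangle)\}.$$

Define $\rho(u,b)$ symmetrically. Interleaving $\parallel\,:T_\nu A\times T_\nu A'\to T_\nu(A\times A')$ is specified by

$$
\begin{aligned}
\mathsf{out}(u\parallel v)={}&\bigl(\mathsf{out}(u)\triangleright(u'\mapsto\mathsf{cont}(u'\parallel v);\ a\mapsto\mathsf{cont}\,\ell(a,v))\bigr)\\
{}+{}&\bigl(\mathsf{out}(v)\triangleright(v'\mapsto\mathsf{cont}(u\parallel v');\ b\mapsto\mathsf{cont}\,\rho(u,b))\bigr).
\end{aligned}
$$

The right-hand side is a guarded term with two calls and two exits. Hence the unique solution is the loop (8) on $S=T_\nu(A\times A')+T_\nu A\times T_\nu A'$. After simplifying the exits by (3), the component $c_1$ of its body is

$$
\begin{aligned}
c_1\langle u,v\rangle={}&\bigl(\mathsf{out}(u)\triangleright(u'\mapsto\mathsf{cont}\,\iota_1\langle u',v\rangle;\ a\mapsto\mathsf{cont}\,\iota_0(\ell(a,v)))\bigr)\\
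{}+{}&\bigl(\mathsf{out}(v)\triangleright(v'\mapsto\mathsf{cont}\,\iota_1\langle u,v'\rangle;\ b\mapsto\mathsf{cont}\,\iota_0(\rho(u,b)))\bigr).
\end{aligned}
$$

## 5 Conclusions and Further Work

We have proved the corecursion theorem for $\mathsf{ME}_\nu$ by identifying the solutions of a scheme with the coalgebra morphisms from one explicitly programmed coalgebra into the final one. Mutual recursion and the number and order of branches need no separate treatment. Prefixes, case distinctions and choice are admissible because they commute with the maps $Fh$.

A natural next step is to look for equally direct loops when calls occur as arguments of previously defined process operators, as in the formats of [2]. The state space would then have to record the pending operators as well.

## Appendix: Proof Details

**Proof of Theorem 1.** Fix a model, and let $S$ and $c$ be as in Section 3. Write an arbitrary morphism $h:S\to RB$ as $[f_0,f_1,\dots,f_k]$, where $f_i=h\circ\iota_i$, and interpret the unknowns by $f_1,\dots,f_k$. We claim that

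$$h\text{ satisfies (4)}\quad\iff\quad f_0=\mathrm{id}\ \text{ and }\ (f_1,\dots,f_k)\text{ solves (6).}$$

Since $S$ is a coproduct, (4) is the conjunction of the equations

$$\mathsf{out}\circ f_i=Fh\circ c_i\qquad(0\le i\le k).\tag{9}$$

For $i=0$, the right-hand side is $Fh\circ F\iota_0\circ\mathsf{out}=Ff_0\circ\mathsf{out}$. So this equation says that $f_0$ is an endomorphism of the final coalgebra, which holds if and only if $f_0=\mathrm{id}$.

Given $f_0=\mathrm{id}$, the map $Fh$ undoes the replacement (7):

$$
\begin{aligned}
\text{for a call,}\quad&Fh(q^i_j)=Fh(\mathsf{cont}\,\iota_m(x_j))=\mathsf{cont}\,f_m(x_j)=p^i_j&&\text{by (3);}\\
\text{for an exit,}\quad&Fh(q^i_j)=Fh(F\iota_0(p^i_j))=Ff_0(p^i_j)=p^i_j&&\text{by functoriality.}
\end{aligned}
$$

By (1) and (2), $Fh(c_i(x))$ is therefore the right-hand side of (6) for each $i\ge1$. Thus the remaining equations in (9) are exactly those of the scheme, which proves the claim.

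By finality, exactly one $h$ satisfies (4), namely $\mathsf{coit}(c)$. By the claim, the scheme has exactly one solution, namely $f_i=\mathsf{coit}(c)\circ\iota_i$. By (5), this is the program (8). ∎

**Proof of Proposition 3.** As before, we may assume a common result type. Fix a parse of each $t_i$. Obtain $c_i(x)$ from it by replacing each leaf $\mathsf{cont}\,f_m(a)$ with $\mathsf{cont}\,\iota_m(a)$ and each leaf $q$ with $F\iota_0(q)$.

The preceding proof applies once we know that $Fh(c_i(x))=t_i$ whenever $f_0=\mathrm{id}$. This follows by induction on the parse. The leaves are treated as above, and $Fh$ commutes with $\mathsf{do}$ by (1), with $\mathsf{case}$ by (2), and with $+$ by naturality of choice. ∎

**The loop equation (5).** This is a check of the definitions only. In context $\Gamma$, the loop in (5) is interpreted in [5] as $R\pi_2\circ\mathsf{coit}(e)\circ\langle\mathrm{id},a\rangle$, where

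$$e=T\mathit{dist}\circ\tau\circ\langle\pi_1,c\circ\pi_2\rangle:\ \Gamma\times S\to T(\Gamma\times S+\Gamma\times B)$$

and $R\pi_2$ is determined by $\mathsf{out}\circ R\pi_2=T(R\pi_2+\pi_2)\circ\mathsf{out}$. Put $H=R\pi_2\circ\mathsf{coit}(e)$ and $w=T(\mathrm{id}+\pi_2)\circ e$. Using $(\pi_2+\pi_2)\circ\mathit{dist}=\pi_2$ and the strength law $T\pi_2\circ\tau=\pi_2$, we get

$$\mathsf{out}\circ H=T(H+\pi_2)\circ e=FH\circ w,\qquad F\pi_2\circ w=T(\pi_2+\pi_2)\circ e=c\circ\pi_2 .$$

Hence $H$ and $\mathsf{coit}(c)\circ\pi_2$ are both coalgebra morphisms from $(\Gamma\times S,w)$ to $(RB,\mathsf{out})$, so they are equal. Precomposing with $\langle\mathrm{id},a\rangle$ gives (5). ∎
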